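# Generators for Products of Ideals, and Cardinal Arithmetic at Cofinality ℵ₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a generator theorem for products of arbitrary ideals, which permits induction on ω-sequences of ordinals (Section 1). We apply it to the question whether $2^\lambda=\mathrm{pp}(\lambda)$ for a strong limit $\lambda$ of cofinality $\aleph_0$ (Section 2). A single failure reproduces itself on an ω-closed unbounded subset of a cardinal of cofinality $>\lambda$, and forces pp past the next fixed point at the singular limit points of uncountable cofinality. We also bound the density of box products (Section 3). The question itself is not settled in full.

## Annotated Contents

**1. Generators for products of ideals**

[Arguments at uncountable cofinality begin with a minimal counterexample modulo an $\aleph_1$-complete ideal. Modulo the finite sets there need not be a minimal one. We show that, under a covering assumption, a single set of coordinates determines which products can be covered by $\chi$ boxes (1.4). Its least elements serve as the minimal counterexample (1.5).]

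**2. On cov versus pp at cofinality ℵ₀**

[Shelah asks whether $\mathrm{cov}(\lambda,\lambda,\aleph_1,2)=\mathrm{pp}(\lambda)$ when $\mathrm{cf}\,\lambda=\aleph_0$; see [Sh666, §1] and [Ei1]. For strong limit $\lambda$ this says $2^\lambda=\mathrm{pp}(\lambda)$. Equality is known if $\lambda<\aleph_\lambda$, and if $\mathrm{pp}(\mu)=\mu^+$ for all large $\mu<\lambda$ of cofinality $\aleph_1$ ([Sh400a, 5.7, 7.2]). Claims 1.1 and 1.3 of [Sh430] assume uncountable cofinality, and [Ei2] assumes $\aleph_1$-completeness.

The closest earlier result is [Sh400a, 7.3]: a failure yields $\aleph_1$ fixed points between $\lambda$ and $\mathrm{pp}(\lambda)$. It is stated there without proof, and we do not know how much its proof shares with ours. We show that a failure yields at least $\lambda^+$ further failures, together with large pseudopowers at uncountable cofinality (2.4). This gives criteria for equality that assume nothing about pp below $\lambda$ and put no bound on $\mathrm{pp}(\lambda)$ (2.5).]

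**3. Densities of box products**

[Problem 5.2 of [Sh430] asks for $d_{<\aleph_1}(\lambda)$, and that section gives lower bounds. Gitik and Shelah [GiSh597] showed by forcing that it can be less than $2^\lambda$. We give an upper bound in ZFC (3.2). In particular, it is enough to control pcf at the cofinalities of the points where the continuum function jumps (3.3).]

**Notation.** $\mathrm{cov}(\chi,\kappa,\theta,\sigma)$ is the least size of a family $\mathcal P\subseteq[\chi]^{<\kappa}$ such that every member of $[\chi]^{<\theta}$ is included in a union of fewer than $\sigma$ members of $\mathcal P$. A set $\mathfrak a$ of regular cardinals is *progressive* if $|\mathfrak a|<\min\mathfrak a$. A *fixed point* is a cardinal $\delta=\aleph_\delta$. Products without an ideal are ordered pointwise, and $\beth_2=2^{2^{\aleph_0}}$.

A *$\chi$-model* is an elementary submodel $\mathfrak B$ of a large enough $(H(\Omega),\in)$ with $|\mathfrak B|=\chi$ and $\chi+1\subseteq\mathfrak B$. Every member of $\mathfrak B$ of size $\le\chi$ is a subset of $\mathfrak B$.

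## 1. Generators for Products of Ideals

**1.1 Hypothesis.** In this section $\beth_2<\kappa\le\chi$, $\mathrm{cf}\,\kappa=\aleph_0$, and
$$\mathrm{cov}(\chi,\kappa^+,\beth_2^+,2)\le\chi .$$

**1.2 Observation.** *Any given set belongs to a $\chi$-model $\mathfrak B$ such that*

$(*)$ *every subset of $\mathfrak B$ of size $\le\beth_2$ is included in some $Z\in\mathfrak B$ with $|Z|\le\kappa$.*

*Proof.* Take the union of an increasing chain $\langle\mathfrak B_\zeta:\zeta<\beth_2^+\rangle$ of $\chi$-models containing the given set, with $\mathfrak B_\zeta\in\mathfrak B_{\zeta+1}$. A subset of size $\le\beth_2$ lies in some $\mathfrak B_\zeta$. By 1.1 there is a family of $\le\chi$ subsets of $\mathfrak B_\zeta$, each of size $\le\kappa$, that covers all such subsets. One such family belongs to $\mathfrak B_{\zeta+1}$, and hence is included in it. $\square_{1.2}$

**1.3 Definition.** Fix a non-decreasing sequence $\langle\kappa_n:n<\omega\rangle$ of infinite cardinals $<\kappa$ with limit $\kappa$.

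(1) A *system* consists of a set $I$, a function $\ell:I\to\omega$, and pairs $(X_i,J_i)$ for $i\in I$, such that:

- (a) $1\le|X_i|\le\chi$;
- (b) $J_i$ is a family of subsets of $X_i$ containing $\emptyset$ and all singletons;
- (c) $J_i$ is closed under unions of $\le\kappa_{\ell(i)}$ members.

We allow $X_i\in J_i$.

(2) A *transversal* is a set $T\subseteq I$ on which $\ell$ is one-to-one. A *box* over $T$ is a set $\prod_{i\in T}S(i)$ with $S(i)\in J_i$.

(3) A transversal $T$ is *good* if $\prod_{i\in T}X_i$ is a union of $\le\chi$ boxes. Otherwise it is *bad*.

Finite transversals are good, and so are subsets of good ones. A transversal that is the union of two good ones is good.

**1.4 Theorem.** *For every system with $|I|\le2^{\aleph_0}$ there is $H\subseteq I$ such that a transversal $T$ is good if and only if $T\cap H$ is finite.*

*Proof.* Let $\mathfrak B$ be as in 1.2 and contain the system and $\langle\kappa_n:n<\omega\rangle$. There are at most $2^{\aleph_0}$ transversals, so they all belong to $\mathfrak B$. Put $\mathcal F=\mathfrak B\cap\prod_{i\in I}J_i$. Say that $S$ *bounds* $S'$ if there is $n$ such that $S'(i)\subseteq S(i)$ whenever $\ell(i)\ge n$.

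$(*)_1$ Any $\le\beth_2$ members of $\mathcal F$ are bounded by a single member of $\mathcal F$.

[Why? Include them in some $Z\in\mathfrak B$ with $|Z|\le\kappa$. We may assume $Z\subseteq\prod_iJ_i$. In $\mathfrak B$, write $Z$ as an increasing union of sets $Z_n$ with $|Z_n|\le\kappa_n$. Let $S(i)=\bigcup\{S'(i):S'\in Z_{\ell(i)}\}$. By 1.3(1)(c), $S\in\mathcal F$, and $S$ bounds every member of $Z$.]

Call $x\in\prod_{i\in T}X_i$ *free* if $T$ is an infinite transversal and $\{i\in T:x(i)\in S(i)\}$ is finite for every $S\in\mathcal F$.

$(*)_2$ The domain of a free function is bad.

[Why? If $T$ is good, then $\mathfrak B$ contains, and hence includes, a covering family of $\le\chi$ boxes over $T$. Each of these extends by $\emptyset$ to a member of $\mathcal F$.]

$(*)_3$ Every bad transversal includes the domain of a free function.

[Why? Let $T$ be bad. Consider the boxes over $T$ obtained from members of $\mathcal F$ by replacing finitely many factors with singletons. There are at most $\chi$ of them, so some $x\in\prod_{i\in T}X_i$ lies in none. Thus $\{i\in T:x(i)\notin S(i)\}$ is infinite for every $S\in\mathcal F$.

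Suppose no restriction of $x$ is free. For each infinite $T'\subseteq T$ choose $S_{T'}\in\mathcal F$ with $x(i)\in S_{T'}(i)$ for infinitely many $i\in T'$. Let $S\in\mathcal F$ bound all of them, and put $T'=\{i\in T:x(i)\notin S(i)\}$. This set is infinite. Since $S$ bounds $S_{T'}$, we have $x(i)\in S(i)$ for some $i\in T'$, a contradiction.]

Let $\mathcal T$ be the set of domains of free functions. For each $T\in\mathcal T$ choose a free $x_T$ with domain $T$. The main point is that their freeness can be made uniform.

$(*)_4$ There is $t:\mathcal T\to\omega$ such that for every $S\in\mathcal F$ the following holds for all large enough $n$:
$$T\in\mathcal T,\quad i\in T,\quad \ell(i)=n\ge t(T)\quad\Longrightarrow\quad x_T(i)\notin S(i).$$

[Why? Otherwise choose a counterexample $S_t\in\mathcal F$ for each $t:\mathcal T\to\omega$. There are at most $\beth_2$ such functions $t$, so some $S\in\mathcal F$ bounds every $S_t$. As each $x_T$ is free, we can define $t$ so that $x_T(i)\notin S(i)$ whenever $i\in T$ and $\ell(i)\ge t(T)$. For this $t$ we have $S_t(i)\subseteq S(i)$ once $\ell(i)$ is large. So $S_t$ is not a counterexample.]

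Fix $t$ as in $(*)_4$, and let
$$H=\{i\in I:\ \text{for some }T\in\mathcal T\text{ we have }i\in T\text{ and }\ell(i)\ge t(T)\}.$$
Every member of $\mathcal T$ is almost included in $H$. So by $(*)_3$, every bad transversal has infinite intersection with $H$.

Conversely, let $T'\subseteq H$ be an infinite transversal. For each $i\in T'$ choose $T_i\in\mathcal T$ witnessing $i\in H$, and put $z(i)=x_{T_i}(i)$. By $(*)_4$, $z$ is free. By $(*)_2$, $T'$ is bad, and so is every transversal that includes it. $\square_{1.4}$

*1.4A Remark.* The model for 1.4 is Shelah's theorem on the existence of pcf generators [Sh-g]. There $J_i$ is the ideal of bounded subsets of a regular cardinal. Here $J_i$ need not be generated by a chain.

**1.5 Conclusion.** *Let $W$ be a set of ordinals, and consider a system with $I=\omega\times W$ and $\ell(n,\alpha)=n$. Its transversals are the partial functions from $\omega$ to $W$. Assume*

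$(\otimes)$ *for every bad $y$ there is a bad $y'$ such that $\mathrm{Dom}\,y'\subseteq\mathrm{Dom}\,y$ and $y'(n)<y(n)$ for all $n\in\mathrm{Dom}\,y'$.*

*Then every transversal is good.*

*Proof.* Suppose $y^0$ is bad, and fix a map $y\mapsto y'$ as in $(\otimes)$. By closing off in $\omega_1$ steps, find $Y\subseteq W$ of size $\le2^{\aleph_0}$ such that $\mathrm{Rang}\,y^0\subseteq Y$, and $\mathrm{Rang}\,y'\subseteq Y$ for every bad $y$ with $\mathrm{Rang}\,y\subseteq Y$.

Apply 1.4 to the system restricted to $\omega\times Y$, obtaining $H$. Let
$$y(n)=\min\{\alpha:(n,\alpha)\in H\}$$
whenever this set is non-empty. Since $y^0$ is bad, $\mathrm{Dom}\,y$ is infinite. As $y\subseteq H$, it follows that $y$ is bad. But then $y'$ is a bad transversal in $\omega\times Y$ that is disjoint from $H$, a contradiction. $\square_{1.5}$

The sequence $\langle\kappa_n:n<\omega\rangle$ may grow as slowly as we like. The next claim uses this to obtain bounded sizes.

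**1.6 Claim.** *Let $K_m$ $(m<\omega)$ be families of subsets of a set $X$. Suppose that for every non-decreasing unbounded $s:\omega\to\omega$, the set ${}^\omega X$ is a union of $\le\chi$ products $\prod_nS(n)$ with $S(n)\in K_{s(n)}$.*

*Then there is a family $\mathcal A$ of size $\le\chi$ such that:*

- *every countable subset of $X$ is included in a member of $\mathcal A$;*
- *each member of $\mathcal A$ is, for some $m$, a union of fewer than $\kappa$ members of $K_m$.*

*Proof.* Let $\mathfrak B$ be as in 1.2 and contain $X$ and $\langle K_m:m<\omega\rangle$. Let $\mathcal A$ consist of the members of $\mathfrak B$ of the stated form. Let $x\in{}^\omega X$ list a given non-empty countable set, with each element appearing infinitely often.

Every $s$ as above belongs to $\mathfrak B$. So there is $S_s\in\mathfrak B$ with $x(n)\in S_s(n)\in K_{s(n)}$ for all $n$. Include all the $S_s$ in a set $Z\in\mathfrak B$ of ω-sequences with $|Z|\le\kappa$. In $\mathfrak B$, write $Z=\bigcup_kZ_k$ with $|Z_k|<\kappa$. Then
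$$A_k=\bigcup\{S(n):S\in Z_k,\ n<\omega,\ S(n)\in K_k\}$$
belongs to $\mathcal A$.

Suppose no $A_k$ includes $\mathrm{Rang}\,x$. Choose $n_0<n_1<\cdots$ with $x(n_k)\notin A_k$, and a non-decreasing $s$ with $s(n_k)=k$ for all $k$. For some $k$ we have $S_s\in Z_k$. Then $x(n_k)\in S_s(n_k)\in K_k$, so $x(n_k)\in A_k$, a contradiction. $\square_{1.6}$

## 2. On cov versus pp at Cofinality ℵ₀

We begin with a counterpart of [Sh430, 1.3] for countable cofinality.

**2.1 Theorem.** *Assume 1.1, and assume that $\mathrm{cf}(\prod_n\nu_n)\le\chi$ for every ω-sequence of regular cardinals $\nu_n<\kappa$. Then $\mathrm{cov}(\kappa,\kappa,\aleph_1,2)\le\chi$.*

*Proof.* Fix any sequence $\langle\kappa_n:n<\omega\rangle$ as in 1.3. Let $W$ be the set of non-zero cardinals $\le\kappa$. For $\mu\in W$ put $X_{n,\mu}=\mu$ and $J_{n,\mu}=[\mu]^{\le\kappa_n}$. We verify $(\otimes)$ of 1.5.

Let $y$ be bad. If $y(n)\le\kappa_n$, then $X_{n,y(n)}\in J_{n,y(n)}$. So the restriction of $y$ to $D=\{n\in\mathrm{Dom}\,y:y(n)>\kappa_n\}$ is still bad. By our assumption, applied to the cardinals $\mathrm{cf}\,y(n)$, there is a cofinal $F\subseteq\prod_{n\in D}y(n)$ of size $\le\chi$. Hence
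$$\prod_{n\in D}y(n)=\bigcup_{f\in F}\ \prod_{n\in D}(f(n)+1).$$
For some $f\in F$, the corresponding product on the right is not a union of $\le\chi$ boxes. Then $y'(n)=|f(n)+1|$, for $n\in D$, defines a bad function that is everywhere below $y$.

By 1.5, the constant function with value $\kappa$ is good. That is, ${}^\omega\kappa$ is a union of $\le\chi$ products $\prod_nS(n)$ with $|S(n)|\le\kappa_n$.

Now fix an increasing sequence of infinite cardinals $\mu_m$ with limit $\kappa$. What we have proved applies to $\kappa_n=\mu_{s(n)}$ for every non-decreasing unbounded $s$. So 1.6, with $X=\kappa$ and $K_m=[\kappa]^{\le\mu_m}$, gives the required covering family. $\square_{2.1}$

**2.2 Facts.** We use the following theorems of Shelah.

(A) ([Sh-g]; see also [AM].) Let $\mathfrak a$ be progressive.

- $\mathrm{cf}(\prod\mathfrak a)=\max\mathrm{pcf}\,\mathfrak a$.
- Every ultrafilter $U$ on $\mathfrak a$ contains a set $\mathfrak b$ with $\max\mathrm{pcf}\,\mathfrak b=\mathrm{cf}(\prod\mathfrak a/U)$.
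- If $\mathfrak c\subseteq\mathrm{pcf}\,\mathfrak a$ is progressive, then $\mathrm{pcf}\,\mathfrak c\subseteq\mathrm{pcf}\,\mathfrak a$.

(B) ([Sh-g, II 2.3].) If $\mathrm{cf}\,\lambda=\aleph_0<\lambda<\tau<\mathrm{pp}(\lambda)$ and $\tau$ is regular, then for every $\theta<\lambda$ there is a countable $\mathfrak c\subseteq\mathrm{Reg}\cap(\theta,\lambda)$ with $\tau\in\mathrm{pcf}\,\mathfrak c$.

(C) ([Sh430, 6.5].) If $\lambda$ is a singular strong limit of cofinality $\aleph_0$, then $\mathrm{pp}_\theta(\lambda)=\mathrm{pp}(\lambda)$ for $\aleph_0\le\theta<\lambda$.

(D) ([Sh-g, II 5.4]; see also [Ei1], [Ei2].)

- (i) If $\aleph_1\le\theta<\chi$, and $\max\mathrm{pcf}\,\mathfrak a\le\chi$ for all $\mathfrak a\subseteq\mathrm{Reg}\cap(\theta,\chi]$ of size $\le\theta$, then $\mathrm{cov}(\chi,\theta^+,\theta^+,\aleph_1)\le\chi$.
- (ii) If $\aleph_0<\mathrm{cf}\,\delta<\delta$, then $\mathrm{cov}(\delta,\delta,(\mathrm{cf}\,\delta)^+,\aleph_1)\le\mathrm{pp}(\delta)$.

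(E) ([Sh-g, IX 3.7]; [Sh400a, 5.7].) If $\mathrm{cf}\,\delta=\aleph_0<\delta<\aleph_\delta$, then $\mathrm{cov}(\delta,\delta,\aleph_1,2)=\mathrm{pp}(\delta)$.

**2.3 Observation.** *Let $\lambda$ be a singular strong limit of cofinality $\aleph_0$, and let $\chi=\mathrm{pp}(\lambda)$.*

(1) *$\max\mathrm{pcf}\,\mathfrak a\le\chi$ for every progressive $\mathfrak a\subseteq\mathrm{Reg}\cap\chi^+$ with $|\mathfrak a|<\lambda$.*

(2) *$\mathrm{cf}(\prod_n\nu_n)\le\chi$ for every ω-sequence of regular cardinals $\nu_n\le\chi$.*

(3) *$\mathrm{cov}(\chi,\theta^+,\theta^+,\aleph_1)\le\chi$ for $\aleph_1\le\theta<\lambda$.*

*Proof.* (1) Let $\theta=|\mathfrak a|+\aleph_0$. It suffices to treat the cases $\mathfrak a\subseteq\lambda$ and $\mathfrak a\subseteq(\lambda,\chi)$.

Suppose $\mathfrak a\subseteq\lambda$. An ultrafilter on $\mathfrak a$ that contains a set bounded in $\lambda$ gives a cofinality $<\lambda$. Any other ultrafilter gives a cofinality $\le\mathrm{pp}_\theta(\lambda)$, which is $\chi$ by (C).

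Suppose $\mathfrak a\subseteq(\lambda,\chi)$. By (B) there is $\mathfrak b\subseteq\mathrm{Reg}\cap(\theta,\lambda)$ of size $\le\theta$ with $\mathfrak a\subseteq\mathrm{pcf}\,\mathfrak b$. By (A), $\mathrm{pcf}\,\mathfrak a\subseteq\mathrm{pcf}\,\mathfrak b$, and the first case applies.

(2) The coordinates with $\nu_n=\aleph_0$ contribute at most $2^{\aleph_0}$. On the other coordinates, the functions whose value at $n$ depends only on $\nu_n$ are cofinal. Now use (1) and (A).

(3) Use (1) and (D)(i). $\square_{2.3}$

**2.4 Main Theorem.** *Let $\lambda$ be a singular strong limit of cofinality $\aleph_0$, and suppose $\chi:=\mathrm{pp}(\lambda)<2^\lambda$. Let*
$$E=\{\delta\le\chi:\ \delta\text{ is a singular cardinal},\ \mathrm{cf}\,\delta=\aleph_0,\ \mathrm{cov}(\delta,\delta,\aleph_1,2)>\chi\},$$
*and let $\kappa^*=\sup E$. Then:*

(1) *$\lambda=\min E$. Every $\delta\in E$ is a fixed point and satisfies $\mathrm{pp}(\delta)<\mathrm{cov}(\delta,\delta,\aleph_1,2)$.*

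(2) *$E$ is closed under limits of increasing ω-sequences and has no last element.*

(3) *$\mathrm{cf}\,\kappa^*>\lambda$.*

(4) *If $\delta<\kappa^*$ is a singular limit point of $E$ of uncountable cofinality, then $\mathrm{pp}(\delta)\ge\min(E\setminus\delta)$. In particular, $\mathrm{pp}(\delta)$ is at least the first fixed point above $\delta$.*

(5) *Either $\kappa^*$ is weakly inaccessible, or $\kappa^*$ is singular and $\mathrm{pp}(\kappa^*)>\mathrm{pp}(\lambda)$.*

*Proof.* (1) Since $\lambda$ is a strong limit, $E\cap\lambda=\emptyset$, and
$$2^\lambda=\lambda^{\aleph_0}\le\lambda\cdot\mathrm{cov}(\lambda,\lambda,\aleph_1,2).$$
So $\lambda\in E$. For $\delta\in E$ we have $\mathrm{pp}(\delta)\le\chi$ by 2.3(2). Hence $\delta$ is a fixed point by (E).

For the remaining parts, fix a $\chi$-model $\mathfrak B$. For $u\subseteq\chi$ define
$$r(u)=\min\{|Z|:u\subseteq Z\in\mathfrak B\}.$$
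Clearly $r$ is monotone.

$(*)_1$ If $u\subseteq\chi$ is countable, then $r(u)\le\aleph_0$ or $r(u)\in E$.

[Why? Let $\delta=r(u)>\aleph_0$. Take a bijection $g:\delta\to Z$ in $\mathfrak B$ with $u\subseteq Z$. If $\mathrm{cf}\,\delta>\aleph_0$, then $u\subseteq g[\alpha]$ for some $\alpha<\delta$, contrary to minimality. If $\mathrm{cov}(\delta,\delta,\aleph_1,2)\le\chi$, then a witnessing family is included in $\mathfrak B$. One of its members includes $g^{-1}[u]$, again contrary to minimality.]

$(*)_2$ For each $\delta\in E$ there is a countable $u_\delta\subseteq\delta$ with $r(u_\delta)=\delta$.

[Why? The family $\mathfrak B\cap[\delta]^{<\delta}$ has size $\le\chi$, so it fails to cover some countable subset of $\delta$. On the other hand, $\delta\in\mathfrak B$.]

$(*)_3$ Let $\theta,\tau\le\chi$ be infinite cardinals, and let $\mathcal P\in\mathfrak B$ have size $\le\tau$. Suppose $U\subseteq\chi$ is included in a union of countably many members of $\mathcal P$, each of size $\le\theta$. Then $r(U)\le\theta$, or $r(U)\le\delta$ for some $\delta\in E$ with $\delta\le\tau$.

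[Why? Take a surjection $e:\tau\to\mathcal P$ in $\mathfrak B$, and a countable set $v\subseteq\tau$ of indices for the members used. Choose $Z\in\mathfrak B$ with $v\subseteq Z\subseteq\tau$ and $|Z|=r(v)$. The set
$$\bigcup\{e(i):i\in Z,\ |e(i)|\le\theta\}$$
belongs to $\mathfrak B$, includes $U$, and has size $\le\theta+r(v)$. Now apply $(*)_1$ to $v$.]

(2) Let $\delta$ be the limit of an increasing sequence of members $\delta_k$ of $E$. Then $u=\bigcup_ku_{\delta_k}$ is a countable subset of $\delta$ with $r(u)=\delta$. So $\delta\in E$ by $(*)_1$.

Suppose $\kappa=\max E$ exists, so that $\kappa\ge\lambda>\beth_2$. By 2.3(3), $\mathfrak B$ contains a witness to $\mathrm{cov}(\chi,\beth_2^+,\beth_2^+,\aleph_1)\le\chi$. By $(*)_3$, every $U\subseteq\chi$ of size $\le\beth_2$ has $r(U)\le\kappa$. Thus $\mathfrak B\cap[\chi]^{\le\kappa}$ witnesses Hypothesis 1.1 for $\kappa$ and $\chi$. By 2.3(2) and Theorem 2.1, $\mathrm{cov}(\kappa,\kappa,\aleph_1,2)\le\chi$. This contradicts $\kappa\in E$.

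(3) By (2), $\nu=\mathrm{cf}\,\kappa^*$ is uncountable. Since $\lambda$ is singular, it is enough to exclude $\nu<\lambda$. Let $U$ be the union of the sets $u_\delta$, with $\delta$ ranging over a cofinal subset of $E$ of size $\nu$. Then $|U|\le\nu$ and $r(U)\ge\kappa^*$. If $\nu<\lambda$, then 2.3(3) and $(*)_3$, with $\theta=\nu$, give $r(U)\le\delta$ for some $\delta\in E$. But $\delta<\kappa^*$ by (2), a contradiction.

(4), (5) Let $\delta\le\kappa^*$ be singular of uncountable cofinality, with $\delta=\sup(E\cap\delta)$, and let $\tau=\mathrm{pp}(\delta)$. We show that
$$\tau>\chi\quad\text{or}\quad E\cap(\delta,\tau]\ne\emptyset .$$
For $\delta<\kappa^*$ this gives (4). If $\kappa^*$ is singular, the case $\delta=\kappa^*$ gives (5). Otherwise $\kappa^*$ is a regular limit cardinal, and (5) holds as well.

Suppose both alternatives fail. Let $U\subseteq\delta$ be the union of the sets $u_{\delta'}$, with $\delta'$ ranging over a cofinal subset of $E\cap\delta$ of size $\mathrm{cf}\,\delta$. Then $|U|\le\mathrm{cf}\,\delta$ and $r(U)=\delta$.

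By (D)(ii), $\mathfrak B$ contains a witness $\mathcal P$ to $\mathrm{cov}(\delta,\delta,(\mathrm{cf}\,\delta)^+,\aleph_1)\le\tau$. Countably many members of $\mathcal P$ cover $U$. As $\mathrm{cf}\,\delta>\aleph_0$, their sizes are bounded by some infinite $\theta<\delta$. Since $\delta\notin E$, every member of $E$ that is $\le\tau$ is $<\delta$. So $(*)_3$ gives $r(U)<\delta$, a contradiction. $\square_{2.4}$

**2.5 Conclusion.** *Let $\lambda$ be a singular strong limit of cofinality $\aleph_0$. Each of the following implies $2^\lambda=\mathrm{pp}(\lambda)$.*

(a) *There are at most $\lambda$ cardinals $\delta\in(\lambda,\mathrm{pp}(\lambda))$ of cofinality $\aleph_1$ for which $\mathrm{pp}(\delta)$ reaches the first fixed point above $\delta$.*

(b) *There are at most $\lambda$ fixed points in $(\lambda,\mathrm{pp}(\lambda))$.*

(c) *The interval $(\lambda,\mathrm{pp}(\lambda)]$ contains no weakly inaccessible cardinal, and no singular $\delta$ with $\mathrm{cf}\,\delta>\lambda$ and $\mathrm{pp}(\delta)>\mathrm{pp}(\lambda)$.*

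(d) *Some inner model of ZFC satisfies GCH above $\lambda$, and every countable set of ordinals is included in one of its members of size $\le\lambda^+$.*

*Proof.* Suppose $2^\lambda>\mathrm{pp}(\lambda)$, and apply 2.4. As $\mathrm{cf}\,\kappa^*>\lambda$, the set $E$ has at least $\lambda^+$ members and at least $\lambda^+$ limit points of cofinality $\aleph_1$. So (a) fails by 2.4(4), and (b) fails by 2.4(1). Clause (c) fails by 2.4(5).

Under (d), take any $\delta\in E$ above $\lambda^+$. The inner model has at most $\delta^+$ subsets of $\delta$, so $\mathrm{cov}(\delta,\delta,\aleph_1,2)\le\delta^+\le\chi$. This contradicts $\delta\in E$. $\square_{2.5}$

*2.5A Remark.* (1) Clause (b) strengthens [Sh400a, 7.3]. Clause (a) allows $\mathrm{pp}(\lambda)$ to lie above any number of fixed points or weakly inaccessible cardinals. This matters because pp of the first fixed point has no bound [Gi].

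(2) Clause (d) holds in every $\lambda^{++}$-c.c. extension of a model of GCH. No such forcing can separate $2^\lambda$ from $\mathrm{pp}(\lambda)$, whatever pcf structure it creates below $\lambda$.

(3) Theorem 2.1 also gives an unconditional formula. For a singular strong limit $\lambda$ of cofinality $\aleph_0$,
$$2^\lambda=\min\{\chi\ge\mathrm{pp}(\lambda):\mathrm{cov}(\chi,\lambda^+,\beth_2^+,2)\le\chi\}.$$
Indeed, $2^\lambda$ is such a $\chi$. Every such $\chi$ is at least $2^\lambda$, by 2.1 with $\kappa=\lambda$ and 2.3(2).

(4) We have not shown that the configuration in 2.4 is impossible. Theorem 2.1 rules out a last element of $E$, and it says nothing directly about a supremum of large cofinality.

## 3. Densities of Box Products

Let $\lambda$ be a singular strong limit of cofinality $\aleph_0$. The cardinal $d_{<\aleph_1}(\lambda)$ is the least size of a set $F\subseteq{}^\lambda2$ such that every countable partial function from $\lambda$ to $2$ extends to a member of $F$.

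As in the classical arguments [EK], we look for maps from $\lambda$ into small sets that separate given points. Separating two ordinals requires less information than covering them, so fewer regular cardinals enter.

**3.1 Definition.** For an infinite cardinal $\mu$, let $R(\mu)$ be the set of regular $\nu\le\mu$ for which there are functions $p_\gamma$ $(\gamma<\nu)$ with domain $\mu$ such that:

- (a) $|\mathrm{Rang}\,p_\gamma|<\mu$ for every $\gamma<\nu$;
- (b) if $\alpha<\beta<\mu$, then $p_\gamma(\alpha)\ne p_\gamma(\beta)$ for all large enough $\gamma<\nu$.

**3.1A Observation.** (1) *$\mathrm{cf}\,\mu\in R(\mu)$.*

(2) *If $\theta$ is the least cardinal with $2^\theta\ge\mu$, then $\mathrm{cf}\,\theta\in R(\mu)$.*

*Proof.* For (1), take ordinals $\mu_\gamma$ increasing to $\mu$, and let $p_\gamma(\alpha)=\min\{\alpha,\mu_\gamma\}$. For (2), identify $\mu$ with a subset of ${}^\theta2$ and take ordinals $\theta_\gamma$ increasing to $\theta$. Let $p_\gamma$ be restriction to $\theta_\gamma$. $\square_{3.1A}$

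**3.2 Theorem.** *Let $\chi>\lambda$ satisfy $\mathrm{cov}(\chi,\lambda^+,\beth_2^+,2)\le\chi$. Suppose that for every sequence of infinite cardinals $\mu_n<\lambda$ and every non-principal ultrafilter $U$ on $\omega$, there are $\nu_n\in R(\mu_n)$ with $\mathrm{cf}(\prod_n\nu_n/U)\le\chi$. Then $d_{<\aleph_1}(\lambda)\le\chi$.*

*Proof.* Hypothesis 1.1 holds with $\kappa=\lambda$. Call a set $S\subseteq[\mu]^2$ *$\eta$-colorable* if some function from $\mu$ to $\eta$ separates every pair in $S$. Taking products of colorings shows that a union of $\theta$ sets, each $\eta$-colorable, is $\eta^\theta$-colorable.

Fix $\langle\kappa_n:n<\omega\rangle$ as in 1.3. Let $W$ be the set of cardinals in $[2,\lambda]$. Let $X_{n,\mu}=[\mu]^2$, and let $J_{n,\mu}$ consist of its $2^{\kappa_n}$-colorable subsets. This is a system, and we verify $(\otimes)$ of 1.5.

Let $y$ be bad. The sets $D\subseteq\mathrm{Dom}\,y$ for which $y{\restriction}D$ is good form a proper ideal containing the finite sets. Let $U$ be an ultrafilter on $\mathrm{Dom}\,y$ disjoint from this ideal. Then $y(n)>2^{\kappa_n}$ for $U$-almost all $n$.

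$(*)$ There are $D\in U$ and $\nu_n\in R(y(n))$, for $n\in D$, such that $\mathrm{cf}(\prod_{n\in D}\nu_n)\le\chi$.

[Why? If $y(n)=\lambda$ almost everywhere, take $\nu_n=\aleph_0$. Otherwise take the $\nu_n$ given by the assumption. If almost all $\nu_n$ equal $\aleph_0$, the product over those coordinates has size $2^{\aleph_0}$. If almost all are uncountable, they form a progressive set, and the functions depending only on $\nu_n$ are cofinal. Apply 2.2(A) to the image of $U$ on this set.]

For $n\in D$ let $\langle p^n_\gamma:\gamma<\nu_n\rangle$ witness $\nu_n\in R(y(n))$. Let $F\subseteq\prod_{n\in D}\nu_n$ be cofinal of size $\le\chi$. For $f\in F$ and $n\in D$ put
$$y_f(n)=\max\{2,|\mathrm{Rang}\,p^n_{f(n)}|\}<y(n).$$
We regard $p^n_{f(n)}$ as a map into $y_f(n)$.

Suppose every $y_f$ is good, and fix a covering family of $\le\chi$ boxes for each. For any sequence of pairs $x(n)\in[y(n)]^2$, there is $f\in F$ such that $p^n_{f(n)}$ separates $x(n)$ for all $n\in D$. The sequence of image pairs then lies in one of the boxes fixed for $y_f$. Moreover, the pairs whose images lie in a given $2^{\kappa_n}$-colorable set form a $2^{\kappa_n}$-colorable set. So the pullbacks of these boxes show that $y{\restriction}D$ is good, contrary to $D\in U$. Hence some $y_f$ is bad, and $(\otimes)$ holds.

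By 1.5, the constant function with value $\lambda$ is good, for every choice of $\langle\kappa_n:n<\omega\rangle$. Fix infinite cardinals $\lambda_m$ increasing to $\lambda$. Apply 1.6 with $X=[\lambda]^2$, taking $K_m$ to be the family of $2^{\lambda_m}$-colorable sets. Since $\lambda$ is a strong limit, each member of the resulting family is $\eta$-colorable for some $\eta<\lambda$.

We therefore have at most $\chi$ functions $\varphi:\lambda\to\eta_\varphi$, with $\eta_\varphi<\lambda$, such that on each countable subset of $\lambda$ one of them is one-to-one. The functions $g\circ\varphi$, for $g:\eta_\varphi\to2$, form a dense set of size $\le\chi$. $\square_{3.2}$

**3.3 Conclusion.** *Let*
$$\Theta=\{\mathrm{cf}\,\theta:\ \aleph_0\le\theta<\lambda,\ \text{and }2^{\theta'}<2^\theta\text{ for all cardinals }\theta'<\theta\}\setminus\{\aleph_0\}.$$
*Let $1\le k<\omega$. If $\max\mathrm{pcf}\,\mathfrak a\le\lambda^{+k}$ for every countable $\mathfrak a\subseteq\Theta$, then $d_{<\aleph_1}(\lambda)\le\lambda^{+k}$, whatever the value of $2^\lambda$.*

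*Proof.* By induction on $k$, $\mathrm{cov}(\lambda^{+k},\lambda^+,\beth_2^+,2)\le\lambda^{+k}$. By 3.1A(2), $R(\mu)$ meets $\Theta\cup\{\aleph_0\}$ for every infinite $\mu<\lambda$. So 3.2 applies with $\chi=\lambda^{+k}$. $\square_{3.3}$
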